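\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\so}{\mathfrak{so}}

\title{A short proof of the billiard limit of rolling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox, Feres and Zhao showed that a ball rolling around the edge of a flat plate undergoes a no-slip billiard collision in the limit as its radius $r$ tends to zero. We give a short proof, in every dimension and for every moment of inertia. The linear and angular velocities are combined into one skew-symmetric matrix, which the motion changes only by conjugation. The collision map is then a single plane rotation acting on this matrix. The argument needs no covariant derivatives, no rescaling and no limit of differential equations, and it shows that the error is $O(r)$.
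\end{abstract}

\section{Introduction}

A billiard is specified by a table and a rule for collisions with its boundary. Under the usual rule, specular reflection, the spin of the ball plays no role. A perfectly rough elastic ball instead trades tangential velocity for spin at each impact. The resulting \emph{no-slip} billiards appear in the work of Garwin \cite{Ga} and of Broomhead and Gutkin \cite{BG}, and were treated in arbitrary dimension by Cox and Feres \cite{CF}.

Collision rules can often be recovered from motions without impacts. Ordinary billiards are limits of geodesic flows on flattened surfaces; see Arnold \cite{Ar} and Kourganoff \cite{Ko}. Borisov, Kilin and Mamaev \cite{BKM} replaced the geodesic by a rolling ball and obtained the no-slip rule for special tables. The general result is due to Cox, Feres and Zhao \cite{CFZ}. They regard a table in $\R^k$ as a plate in $\R^{k+1}$ and let a small ball roll on one face, around the edge, and onto the other face. Their theorem is reviewed and put to use by Cox, Feres and Hu \cite{CFH}, and the underlying equations are studied further by Feres and Hu \cite{FH}.

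The proof in \cite{CFZ} converts Newton's equations into a covariant system on the hypersurface of centers of the ball and solves this system for a straight edge. For a curved edge it rescales space and time, and then passes to the limit in both the hypersurface and the equations.

Our proof rests on one identity. Let $\nu$ be the unit normal at the point of contact, $u$ the velocity of the center, $\cS$ the tangential spin, and $\eta\in[0,1)$ the inertia parameter, all defined below. Then the matrix $X=\cS+\nu\wedge u$ satisfies the Lax equation
\[
\dot X=(1-\eta)\,[\nu\wedge\dot\nu,\,X].
\]
In words, $X$ turns with the normal, but only $1-\eta$ times as fast. Around an edge the normal makes a half turn, so $X$ falls behind it by the angle $\pi\eta$. This lag is the no-slip collision. The curvature of the edge contributes a bounded term acting for a time $O(r)$.

The setting, the variables $u,\cS,\eta$ and the limit theorem itself all come from \cite{CFZ}. In dimension three the equations of a ball on a surface are classical \cite{BMK}. Commutator equations for a different matrix, the angular momentum in the body frame, are known for balls rolling on hyperplanes and spheres; see Jovanovi\'c \cite{Jo}. The identity above is a change of variables in known equations, and removing a fast motion by passing to a rotating frame is a standard device. What we contribute is their use to prove the limit theorem. No result of the papers above is used in the proof.

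Section \ref{statement} contains the definitions and statements. We derive the Lax equation in Section \ref{lax}, read off the collision map in Section \ref{example}, and prove the theorem in Section \ref{limit}.

\section{The collision map and the rolling limit}\label{statement}

For vectors $a,b$, let $a\wedge b$ be the skew-symmetric map $v\mapsto(a\cdot v)b-(b\cdot v)a$. Skew-symmetric matrices carry the inner product $\langle X,Y\rangle=\frac12\operatorname{Tr}(XY^{\intercal})$, which is invariant under conjugation by rotations. For skew-symmetric $X$ and orthogonal $R$,
\begin{equation}\label{wedge}
\langle X,a\wedge b\rangle=Xa\cdot b,\qquad
[X,a\wedge b]=Xa\wedge b+a\wedge Xb,\qquad
R(a\wedge b)R^{-1}=Ra\wedge Rb.
\end{equation}
Given a unit vector $\nu$, each such $X$ has a unique splitting
\begin{equation}\label{split}
X=X_0+\nu\wedge w,\qquad X_0\nu=0,\quad w\cdot\nu=0,
\end{equation}
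namely the one with $w=X\nu$. The two summands are orthogonal by \eqref{wedge}.

\subsection{No-slip billiards}

Let $P\subset\R^k$ be the closure of a domain with piecewise smooth boundary. A point $x\in\partial P$ is \emph{regular} if, near $x$, the set $P$ is the region on one side of a smooth hypersurface. We write $n=n(x)$ for the \emph{outward} unit normal at such a point.

The billiard particle has a velocity $u\in\R^k$ and a spin $\cS\in\so(k)$, both constant between collisions. At a regular boundary point $x$, write
\[
u=\bar u+\mu n,\qquad \cS=\cS_0+n\wedge W,\qquad\text{with }\ \bar u\cdot n=W\cdot n=0,\quad \cS_0n=0 .
\]
The \emph{no-slip collision map with angle $\beta$} is the linear map $C_x$ on pairs $(u,\cS)$ given by
\begin{equation}\label{collision}
\cS_0\mapsto\cS_0,\qquad \mu\mapsto-\mu,\qquad
\begin{pmatrix}\bar u\\ W\end{pmatrix}\mapsto
\begin{pmatrix}\cos\beta&\sin\beta\\ \sin\beta&-\cos\beta\end{pmatrix}
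\begin{pmatrix}\bar u\\ W\end{pmatrix}.
\end{equation}
This describes a rough $k$-dimensional ball with inertia parameter $\gamma_b=\tan(\beta/2)$, where $\cS$ is $-r\gamma_b$ times its angular velocity \cite{CF,CFZ}. The minus sign accounts for our use of the outward normal.

\subsection{Rolling billiards}

Now regard $P$ as a plate in $\R^k\subset\R^{k+1}$. A ball of radius $r$ in $\R^{k+1}$ touches $P$, so its center $a$ lies on the \emph{pancake hypersurface} $\cN$ of points at distance $r$ from $P$. This consists of two flat \emph{sheets}, which are translates of $P$, joined by a \emph{curved part}. Let $\nu$ be the unit vector from the point of contact to $a$, let $u=\dot a$, and let $U=\dot AA^{-1}$, where $A(t)\in SO(k+1)$ is the orientation of the ball.

The mass distribution is rotationally symmetric, so the kinetic energy per unit mass is $\frac12(|u|^2+r^2\gamma^2|U|^2)$, with $\gamma$ independent of $r$. The ball rolls without slipping, which means $u=rU\nu$, and the only force is the reaction at the point of contact. Velocities are continuous where the smooth pieces of $\cN$ meet. Put
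\[
\eta=\frac{\gamma}{\sqrt{1+\gamma^2}},\qquad \cS=\eta\,(rU-\nu\wedge u).
\]
By \eqref{split}, the \emph{tangential spin} $\cS$ is $r\eta$ times the part of $U$ that annihilates $\nu$. On either sheet, $(u,\cS)\in\R^k\times\so(k)$. The degenerate case $\eta=0$ is included, with the meaning given in Section \ref{lax}.

\begin{theorem}\label{main}
Let $\eta\in[0,1)$ and let $C_x$ be the no-slip collision map with angle $\beta=\pi\eta$. Fix a compact set $\Gamma$ of regular boundary points and numbers $\mu_0,v_0>0$. There are $r_0,L>0$ such that the following holds for $r<r_0$. Suppose that the ball reaches the edge at $x\in\Gamma$ with velocities $(u^-,\cS^-)$ of norm at most $v_0$, and that $u^-\cdot n(x)\ge\mu_0$. Then it rolls around to the opposite sheet in time at most $Lr$, and enters that sheet with velocities $(u^+,\cS^+)$ satisfying
\[
\bigl|(u^+,\cS^+)-C_x(u^-,\cS^-)\bigr|\le Lr .
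\]
\end{theorem}

Letting $r\to0$ gives the main theorem of \cite{CFZ}, in which the inertia parameters of the two systems are matched by $\gamma_b=\tan(\pi\eta/2)$. As in \cite{CFZ}, impacts are transversal and avoid the corners. The statement about whole orbits follows.

\begin{corollary}\label{orbits}
Take a segment of orbit of the no-slip billiard with angle $\pi\eta$ that begins and ends in the interior of $P$. Suppose that it has finitely many collisions, all transversal and at regular points. Start the rolling ball over the same point with the same $u$ and $\cS$. Then the projection of its center to $\R^k$ stays within $O(r)$ of the billiard particle. Outside time intervals of length $O(r)$ around the collisions, the velocities and spins also differ by $O(r)$.
\end{corollary}

One sign needs comment. The arXiv version of \cite{CFZ} states the rolling limit with the matrix in \eqref{collision}, but takes $W$ to be $\cS$ applied to the \emph{inward} normal. With that convention the off-diagonal entries should be negated. The discrepancy comes from the evaluation of a matrix exponential in their straight edge example. It is harmless, since the substitution $\cS\mapsto-\cS$ exchanges the two forms and preserves the motion between collisions.

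\section{Rolling flows in Lax form}\label{lax}

Take the mass to be $1$ and set $\Omega=rU$. The reaction force equals $\dot u$ and acts at $a-r\nu$. Balance of angular momentum about the center, and the rolling constraint, therefore read
\begin{equation}\label{newton}
\gamma^2\dot\Omega=-\nu\wedge\dot u,\qquad u=\Omega\nu .
\end{equation}

\begin{proposition}\label{laxprop}
The matrix $X=\cS+\nu\wedge u$ satisfies
\begin{equation}\label{laxeq}
\dot X=(1-\eta)\,[\nu\wedge\dot\nu,\,X].
\end{equation}
In particular, $|X|^2=|u|^2+|\cS|^2$ is constant, and $X$ is constant on each sheet.
\end{proposition}

\begin{proof}
Let $\gamma>0$. By \eqref{newton}, $\dot\Omega$ has the form $\nu\wedge w$, so
\[
\dot\Omega=\nu\wedge\dot\Omega\nu=\nu\wedge\dot u-\nu\wedge\Omega\dot\nu .
\]
Substituting in \eqref{newton} gives $\nu\wedge\dot u=\eta^2\,\nu\wedge\Omega\dot\nu$. Since $\nu\cdot\dot\nu=0$, the vector $(\nu\wedge u)\dot\nu$ is parallel to $\nu$, and hence
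$\eta\,\nu\wedge\Omega\dot\nu=\nu\wedge\cS\dot\nu=\nu\wedge X\dot\nu$.
Using also $\dot\cS=\eta(\dot\Omega-\nu\wedge\dot u-\dot\nu\wedge u)$, we get
\begin{equation}\label{pair}
\nu\wedge\dot u=\eta\,\nu\wedge\cS\dot\nu,\qquad
\dot\cS=-\nu\wedge\cS\dot\nu-\eta\,\dot\nu\wedge u .
\end{equation}
For $\eta=0$ these two equations are the definition of the motion. In all cases,
\[
\dot X=\dot\cS+\nu\wedge\dot u+\dot\nu\wedge u=(1-\eta)\,(\dot\nu\wedge u-\nu\wedge\cS\dot\nu).
\]
On the other hand, \eqref{wedge} gives
\[
[\nu\wedge\dot\nu,X]=-X\nu\wedge\dot\nu-\nu\wedge X\dot\nu=\dot\nu\wedge u-\nu\wedge\cS\dot\nu .
\]
This proves \eqref{laxeq}. The norm is constant because $\langle[K,X],X\rangle=0$ for skew-symmetric $K$.
\end{proof}

For comparison only, write $\dot\nu=-\mathbb{S}u$, where $\mathbb S$ is the shape operator of $\cN$. Then \eqref{pair} is the system
$\nabla u/dt=-\eta\,\cS\mathbb{S}u$, $\nabla\cS/dt=\eta\,\mathbb{S}u\wedge u$
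of \cite{CFZ}, together with the derivative of the identity $\cS\nu=0$. Thus for $\eta=0$ we have the same motion as they do, a geodesic with parallel spin.

\section{An elementary example}\label{example}

Let $e$ be the value of $\nu$ on the sheet from which the ball arrives, so that $\nu=-e$ on the other sheet. Suppose for a moment that $P$ is a half-space. Then $J=e\wedge n$ is constant, and on the curved part $\nu=\exp(\theta J)e$ with $0\le\theta\le\pi$. Equation \eqref{laxeq} becomes $dX/d\theta=(1-\eta)[J,X]$, so going around the edge conjugates $X$ by $\exp((1-\eta)\pi J)$. This is the collision map, by the following computation, which applies at a regular point $x$ of any plate.

\begin{lemma}\label{rotation}
Let $R_x=\exp\bigl((1-\eta)\pi\,e\wedge n(x)\bigr)$ and $(u',\cS')=C_x(u,\cS)$, with $\beta=\pi\eta$. Then
\[
R_x\,(\cS+e\wedge u)\,R_x^{-1}=\cS'+(-e)\wedge u' .
\]
\end{lemma}

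\begin{proof}
Put $c=\cos\pi\eta$ and $s=\sin\pi\eta$. The rotation $R_x$ sends $e$ to $-ce+sn$, sends $n$ to $-se-cn$, and fixes all vectors orthogonal to both. In
\[
\cS+e\wedge u=\cS_0+\mu\,e\wedge n+e\wedge\bar u+n\wedge W,
\]
the first two terms commute with $R_x$. By \eqref{wedge}, the conjugate is therefore
\begin{multline*}
\cS_0+\mu\,e\wedge n+(-ce+sn)\wedge\bar u+(-se-cn)\wedge W\\
=\bigl\{\cS_0+n\wedge(s\bar u-cW)\bigr\}+(-e)\wedge\bigl\{c\bar u+sW-\mu n\bigr\}.
\end{multline*}
The expressions in braces are $\cS'$ and $u'$.
\end{proof}

\section{Curved edges and the billiard limit}\label{limit}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a compact neighborhood $\Gamma'$ of $\Gamma$ in $\partial P$ consisting of regular points, and let $\kappa$ bound the principal curvatures there. For small $r$ we have $r\kappa\le\frac12$, and the curved part of $\cN$ over $\Gamma'$ is the half tube
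\[
a=p+r\nu,\qquad \nu=\cos\theta\,e+\sin\theta\,n(p),\qquad p\in\Gamma',\quad 0\le\theta\le\pi .
\]
The ball enters it at time $0$ with $p=x$, $\theta=0$ and $X=X^-:=\cS^-+e\wedge u^-$. Since $|X|\le v_0$ throughout, the solution exists for as long as it stays in this half tube. All estimates below refer to that period, and the implied constants depend only on $P,\Gamma,\mu_0,v_0$.

Write $n=n(p(t))$ and $J=e\wedge n$. Then $\nu\wedge J\nu=J$, and
\[
\dot\nu=\dot\theta\,J\nu+\sin\theta\,\dot n,\qquad
u=(\dot p+r\sin\theta\,\dot n)+r\dot\theta\,J\nu .
\]
The vectors $\dot p$ and $\dot n$ are tangent to $\partial P$, hence orthogonal to the unit vector $J\nu$. As $|\dot n|\le\kappa|\dot p|$, it follows that $|\dot p|\le2|u|$. So $\dot p$, $\dot n$ and $\dot J$ are $O(1)$, and
\begin{equation}\label{kinematics}
\nu\wedge\dot\nu=\dot\theta J+O(1),\qquad
r\dot\theta=X\nu\cdot J\nu=\langle X,J\rangle .
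\end{equation}

The only large term is $\dot\theta J$, and a rotation removes it. Set $\varphi=(1-\eta)\theta$ and
\[
R=\exp(\varphi J)=I+\sin\varphi\,J+(1-\cos\varphi)J^2,\qquad Y=R^{-1}XR .
\]
Since $\dot J=O(1)$, we have $\dot RR^{-1}=(1-\eta)\dot\theta J+O(1)$. By \eqref{laxeq} and \eqref{kinematics},
\begin{equation}\label{slow}
\dot Y=R^{-1}\bigl[(1-\eta)\,\nu\wedge\dot\nu-\dot RR^{-1},\,X\bigr]R=O(1).
\end{equation}

This one estimate gives both claims. First, $R$ commutes with $J$, so
\[
r\dot\theta=\langle Y,J\rangle=\langle X^-,J(0)\rangle+O(t)=u^-\cdot n(x)+O(t).
\]
Hence there is $t_0>0$, independent of $r$, before which $r\dot\theta\ge\mu_0/2$ and $p$ cannot reach the boundary of $\Gamma'$. If $2\pi r/\mu_0<t_0$, then $\theta$ increases to $\pi$ at a time $T\le2\pi r/\mu_0$, and the ball passes onto the opposite sheet.

Second, since $T=O(r)$, we have $Y(T)=X^-+O(r)$ by \eqref{slow}. Also $J(T)=J(0)+O(r)$, so $R(T)=R_x+O(r)$. Therefore
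\[
\cS^++(-e)\wedge u^+=X(T)=R_xX^-R_x^{-1}+O(r).
\]
By Lemma \ref{rotation} and the orthogonality of the splitting \eqref{split}, this says that $(u^+,\cS^+)=C_x(u^-,\cS^-)+O(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbits}]
On the sheets $u$ and $\cS$ are constant, as in the billiard. Suppose that the two states differ by $O(r)$ at a fixed time between collisions, as they do initially. By transversality and the implicit function theorem, the times and places of their next arrivals at $\partial P$ differ by $O(r)$. Theorem \ref{main} applies, with $\Gamma$ a compact neighborhood of the collision point. The ball spends time $O(r)$ on the curved part, and so moves a distance $O(r)$ there. Since $C_x$ is smooth in $x$, the outgoing states again differ by $O(r)$. The outgoing velocities point transversally into $P$, so for small $r$ the ball follows the next straight segment of the billiard orbit to within $O(r)$. Induction on the number of collisions finishes the proof.
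\end{proof}

\end{document}
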